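\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}

\title[Positively curved metrics with the same curvature tensor]{Positive curvature, prescribed Riemann tensor and non-uniqueness theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A K\"ahler metric of positive holomorphic sectional curvature on a compact complex manifold is determined by its curvature tensor $R_{i\bar jk\bar\ell}$. We show that the corresponding Riemannian statement is false in dimension three. For every $\delta<\sqrt2-1$, the three-sphere carries arbitrarily many pairwise non-isometric smooth $\delta$-pinched metrics with one and the same tensor $R_{ijk\ell}$. The same holds on every lens space. In contrast, a maximum principle gives uniqueness among rotationally symmetric metrics of positive curvature in every dimension $n\geq3$.
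\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Whether curvature determines the metric is one of the oldest questions of Riemannian geometry; see \cite[\S4.5]{Ber03} for a survey. The answer depends on the meaning of ``curvature''. For the sectional curvature, viewed as a function on two-planes, R.~S.~Kulkarni \cite{Kul70} proved the following result.

\begin{thm}[Kulkarni]
Let $F$ be a diffeomorphism between Riemannian manifolds of dimension $n\geq4$ which preserves the sectional curvature of every two-plane. If the points where the sectional curvature is not isotropic are dense, then $F$ is an isometry.
\end{thm}

\noindent S.-T.~Yau \cite{Yau74} showed that in dimension three this fails locally, but holds on compact manifolds whose curvature is nowhere isotropic.

The sectional curvature is a quotient whose denominator involves the metric. In this paper we prescribe only the numerator, that is, the covariant Riemann tensor $\Rm(g)=(R_{ijk\ell})$, with the convention
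\[
\Rm(g)(X,Y,Y,X)=K(X,Y)\,|X\wedge Y|_g^2 .
\]
The resulting equation is
\begin{equation}\label{prescribed}
\Rm(g)=\mathcal R .
\end{equation}
On a surface it is a single equation for three unknowns, and uniqueness fails for a soft reason. By Moser's theorem \cite{Mos65}, every positively curved metric on $\Sph^2$ has the curvature tensor of the round metric after a rescaling and a diffeomorphism. In dimension three, \eqref{prescribed} is a system of six equations for six unknowns, whose local solvability for nondegenerate $\mathcal R$ was studied by D.~DeTurck and D.~Yang \cite{DY86}. In higher dimensions it is overdetermined.

On closed manifolds, positivity of curvature often forces uniqueness in problems of this kind. For the Ricci tensor, such results go back to R.~Hamilton \cite{Ham84} and DeTurck--Koiso \cite{DK84}. For the full curvature tensor, Z.~Xiong, X.~Yang and S.-T.~Yau obtained the following comparison theorem \cite[Theorem~1.3 and Corollary~1.4]{XYY24}, in which $R$ is the Chern curvature.

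\begin{thm}[Xiong--Yang--Yau]\label{XYY}
Let $g,h$ be Hermitian metrics on a compact complex manifold. Assume that each nonzero $(1,0)$-vector $v$ admits a $(1,0)$-vector $w$ at the same point with
\[
R^g(w,\bar w,v,\bar v)>0\quad\text{and}\quad R^h(w,\bar w,v,\bar v)\leq R^g(w,\bar w,v,\bar v).
\]
Then $h\leq g$. In particular, $R^h=R^g$ implies $h=g$.
\end{thm}

\noindent So \eqref{prescribed} has at most one positively curved K\"ahler solution on a given compact complex manifold. The Riemannian question is the following.

\begin{quote}
\emph{Let $g,h$ be metrics of positive sectional curvature on a closed manifold of dimension at least three, with $\Rm(g)=\Rm(h)$. Are $g$ and $h$ equal, or at least isometric?}
\end{quote}

\noindent To our knowledge this has not been decided. The nearest negative result that we know is due to T.~Buttsworth and A.~Pulemotov \cite{BP23}. It concerns the cross curvature of $\Sph^3$, which is a different tensor.

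\subsection{Non-uniqueness in positive curvature}

Our main result answers the question in the negative.

\begin{thm}\label{main}
Let $0<\delta<\sqrt2-1$ and $m\geq2$. There are smooth metrics $g_1,\dots,g_m$ on $\Sph^3$ with the following properties.
\begin{enumerate}
\item $\Rm(g_1)=\dots=\Rm(g_m)$.
\item The sectional curvatures of each $g_i$ lie in $[\delta,1]$.
\item No two of the $g_i$ are isometric.
\end{enumerate}
The metrics are invariant under the standard action of the two-torus $\T$. Outside a thin neighborhood of one orbit, they coincide and have constant curvature.
\end{thm}

\noindent Since $\sqrt2-1>1/4$, the examples may be taken strictly quarter-pinched. They also show that Theorem \ref{XYY} has no Riemannian counterpart.

\begin{cor}\label{nocomparison}
There are metrics $g,h$ of positive sectional curvature on $\Sph^3$ which agree on a nonempty open set and satisfy $\Rm(g)=\Rm(h)$, but for which neither $h\leq g$ nor $g\leq h$ holds.
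\end{cor}

\begin{cor}\label{lens}
Statements (1)--(3) of Theorem \ref{main} hold on every three-dimensional lens space.
\end{cor}

The proof of Theorem \ref{main} has two ingredients. First, we write pairs of $\T$-invariant metrics with equal curvature tensors as solutions of an underdetermined system of ordinary differential equations. Second, we show that this system degenerates twice when the three principal sectional curvatures along an orbit are in a special ratio, the most pinched such ratio being $(\sqrt2-1):(\sqrt2-1):1$. Near such an orbit the difference of the two metrics can follow an almost arbitrary profile inside a thin shell, and can vanish outside it.

\subsection{Uniqueness under rotational symmetry}

The torus cannot be replaced by a rotation group.

\begin{thm}\label{rot}
Let $n\geq3$, and let $g,\tilde g$ be smooth metrics of positive sectional curvature on $\Sph^n$, both invariant under the standard action of $\mathrm{SO}(n)$. If $\Rm(g)=\Rm(\tilde g)$, then $g=\tilde g$.
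\end{thm}

\noindent As in the proof of Theorem \ref{XYY}, we examine a ratio formed from the two metrics at an extremum.

\begin{remark}
We do not claim that $\sqrt2-1$ is optimal. The paper does not decide uniqueness for better pinched metrics, for negatively curved metrics, or for general positively curved metrics in dimension $n\geq4$.
\end{remark}

\section{Pairs of metrics with the same curvature tensor}

In this section we reduce the problem to a system of ordinary differential equations. Let $I$ be an interval with coordinate $t$, and let $\varphi,\psi\in\R/2\pi\mathbb Z$ be the coordinates of $\T$. For a metric
\begin{equation}\label{ansatz}
g=N(t)^2dt^2+a(t)^2d\varphi^2+b(t)^2d\psi^2
\end{equation}
on $I\times\T$, the coordinate bivectors diagonalize the curvature operator, and
\begin{equation}\label{warped}
R_{t\varphi\varphi t}=-aN\Big(\frac{a'}N\Big)',\qquad
R_{t\psi\psi t}=-bN\Big(\frac{b'}N\Big)',\qquad
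R_{\varphi\psi\psi\varphi}=-\frac{aba'b'}{N^2}.
\end{equation}
In particular, every sectional curvature lies between the smallest and the largest of the curvatures of the three coordinate planes.

Consider smooth functions $p<0<q$, $\xi,\eta,P,Q$ and $k=(k_1,k_2)$ on $I$. We write
\[
S=\frac{P+Q}2,\qquad D=\frac{P-Q}2,\qquad U=P+2\xi,\qquad V=Q+2\eta .
\]
The system that we use is
\begin{align}
&p'=-p(k_1+p\cosh P),\qquad q'=-q(k_2+q\cosh Q),\label{S1}\\
&\xi'=p\sinh P,\qquad \eta'=q\sinh Q,\qquad D'=q\sinh Q+k_1\tanh U,\label{S2}\\
&k_1\tanh U+k_2\tanh V+p\sinh P+q\sinh Q=0.\label{S3}
\end{align}
It is invariant under the change of sign
\begin{equation}\label{flip}
(\xi,\eta,P,Q)\longmapsto(-\xi,-\eta,-P,-Q),
\end{equation}
with $p,q,k$ left unchanged. Given a solution, choose functions $x,y$ with $x'=p\cosh P$ and $y'=q\cosh Q$. Define a metric \eqref{ansatz} by
\begin{equation}\label{metric}
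a=e^{x+\xi},\qquad b=e^{y+\eta},\qquad N=e^{\xi+\eta+S}.
\end{equation}

\begin{lemma}\label{same}
The curvature tensor of the metric \eqref{metric} is given by
\begin{equation}\label{Rformula}
R_{t\varphi\varphi t}=\frac{e^{2x}pk_1}{\cosh U},\qquad
R_{t\psi\psi t}=\frac{e^{2y}qk_2}{\cosh V},\qquad
R_{\varphi\psi\psi\varphi}=-e^{2x+2y}pq .
\end{equation}
It is therefore unchanged by \eqref{flip}. The sectional curvatures of the coordinate planes are
\begin{equation}\label{Kformula}
\frac{pk_1}{N^2e^{2\xi}\cosh U},\qquad \frac{qk_2}{N^2e^{2\eta}\cosh V},\qquad -pq\,e^{-2\xi-2\eta}.
\end{equation}
\end{lemma}

\begin{proof}
We have $a'/a=pe^P$ and $b'/b=qe^Q$. This gives the last formula in \eqref{Rformula}, and also
\[
\frac{a'}N=p\,e^{x+D-\eta},\qquad \frac{b'}N=q\,e^{y-D-\xi}.
\]
By \eqref{S2} and \eqref{S3}, we have $(D-\eta)'=k_1\tanh U$ and $(D+\xi)'=-k_2\tanh V$. Together with \eqref{S1}, this yields
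\[
\Big(\log\frac{|a'|}N\Big)'=-k_1(1-\tanh U),\qquad
\Big(\log\frac{b'}N\Big)'=-k_2(1-\tanh V).
\]
Since $aa'=e^{2x}pe^U$, formula \eqref{warped} gives
\[
R_{t\varphi\varphi t}=-aa'\Big(\log\frac{|a'|}N\Big)'=e^{2x}pk_1e^U(1-\tanh U)=\frac{e^{2x}pk_1}{\cosh U}.
\]
The computation of $R_{t\psi\psi t}$ is the same. Dividing by $N^2a^2$, $N^2b^2$ and $a^2b^2$ gives \eqref{Kformula}.
\end{proof}

We call a solution \emph{trivial} on an interval if $\xi=\eta=P=Q=0$ there. Every pair of smooth functions $p<0<q$ gives a trivial solution, with $k$ defined by \eqref{S1}.

\section{Solutions supported in a thin shell}

In this section we construct nontrivial solutions which become trivial, to infinite order, at both ends of a short interval.

\begin{prop}\label{shell}
Let $p_0<0<q_0$, and put
\[
\mu=\sqrt{p_0^2+q_0^2},\qquad k^*=(-p_0-\mu,\,-q_0+\mu).
\]
For every sufficiently small $\ell>0$, the system \eqref{S1}--\eqref{S3} has a smooth solution on $[-\ell,\ell]$ with the following properties.
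\begin{enumerate}
\item The functions $\xi,\eta,P,Q$ vanish to infinite order at $t=\pm\ell$.
\item The function $\eta$ takes both signs.
\item As $\ell\to0$, the functions $p-p_0$, $q-q_0$, $k-k^*$, $\xi,\eta,P,Q$ tend to zero uniformly.
\end{enumerate}
\end{prop}

\begin{proof}
We prescribe $S$, solve the algebraic equation \eqref{S3} for $k$, and integrate from the two ends of the interval. Five parameters are then used to match the two pieces.

\smallskip
\noindent\emph{Step 1. Rescaling.} Fix a smooth odd function $\tau_0$ on $[-1,1]$ such that
\[
\tau_0(s)=e^{-1/(1+s)}\ \text{ near }s=-1,\qquad
\dot\tau_0>0\ \text{ on }(-1,-\tfrac12),\qquad
\dot\tau_0<0\ \text{ on }(-\tfrac12,\tfrac12).
\]
Here a dot denotes $d/ds$. Note that $\tau_0>0$ on $(-1,0)$. Fix a smooth function $\chi\geq0$, supported in $(-\frac14,\frac14)$, with $\int\chi=1$. For $\theta=(\theta_1,\dots,\theta_5)$ in a small closed ball $\mathcal B\subset\R^5$ centered at $0$, set
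\[
\sigma=\dot\tau_0+\theta_1\chi+\theta_2\dot\chi,\qquad
\lambda=\mu+\theta_3\chi,\qquad
k^0=(-p_0-\lambda,\,-q_0+\lambda).
\]
We take $\mathcal B$ so small that $\sigma<0$ on $[-\frac14,\frac14]$ for all $\theta\in\mathcal B$. The only zeros of $\sigma$ in $(-1,1)$ are then $\pm\frac12$. All estimates below are uniform in $\theta\in\mathcal B$, and $c,C$ denote positive constants independent of $\ell$.

Put $t=\ell s$, and introduce new unknowns $\tau,Z,\Delta$ by
\begin{equation}\label{scaling}
S=\ell\sigma,\qquad D=\ell^2Z,\qquad \eta=\ell^2q\tau,\qquad \xi=\ell^2p(\tau+\ell\Delta).
\end{equation}
Let
\[
w=(\tanh U,\tanh V),\qquad r=k^0\cdot w+p\sinh P+q\sinh Q .
\]
Where $w\neq0$, we define
\begin{equation}\label{feedback}
k=k^0-\frac{r\,w}{|w|^2}.
\end{equation}
Then \eqref{S3} holds identically. The equations \eqref{S1} and \eqref{S2} become the closed system
\begin{equation}\label{ODE}
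\begin{aligned}
\dot p&=-\ell p(k_1+p\cosh P),\qquad \dot q=-\ell q(k_2+q\cosh Q),\\
\dot\tau&=\ell^{-1}\sinh Q+\ell\tau(k_2+q\cosh Q),\\
\dot Z&=\ell^{-1}(q\sinh Q+k_1\tanh U),\\
\dot\Delta&=2\ell^{-2}\cosh S\sinh D+(\tau+\ell\Delta)(k_1+p\cosh P)-\tau(k_2+q\cosh Q).
\end{aligned}
\end{equation}
The equations for $\tau$ and $\Delta$ are obtained by differentiating $\eta/q$ and $\xi/p-\eta/q$.

We shall solve \eqref{ODE} on $[-1,\frac14]$ and on $[\frac14,1]$, with end values
\begin{equation}\label{ends}
(p,q,\tau,Z,\Delta)=
\begin{cases}
(p_0,q_0,0,0,0)&\text{at }s=-1,\\
(p_0+\sqrt\ell\,\theta_4,\ q_0+\sqrt\ell\,\theta_5,0,0,0)&\text{at }s=1.
\end{cases}
\end{equation}
On each of the two intervals, let $(\tau^0,Z^0,\Delta^0)$ be the solution of
\begin{equation}\label{limit}
\dot\tau^0=\sigma,\qquad \dot Z^0=(q_0-p_0-\lambda)\sigma,\qquad \dot\Delta^0=2Z^0-2\lambda\tau^0
\end{equation}
that vanishes at the endpoint $\pm1$. Put $\nu=q_0-p_0-\mu$. Since $\int_{-1}^1\tau_0=0$, on both $[-1,-\frac14]$ and $[\frac14,1]$ we have
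\begin{equation}\label{outer}
\tau^0=\tau_0,\qquad Z^0=\nu\tau_0,\qquad \Delta^0=2(\nu-\mu)\int_{-1}^s\tau_0 .
\end{equation}

\smallskip
\noindent\emph{Step 2. The endpoints.} Near $s=-1$, put $u=1+s$. Then $\sigma=u^{-2}e^{-1/u}$ and $k^0=k^*$. Write $(\tau,Z,\Delta)=\sigma Y$, and restrict attention to
\begin{equation}\label{pqbox}
|p-p_0|+|q-q_0|\leq\tfrac12\min(|p_0|,q_0)
\end{equation}
and $|Y|\leq1$.

By \eqref{scaling}, the quotients of $P,Q,U,V$ by $\ell\sigma$ are smooth functions of $(\ell,\sigma,Y,p,q)$, equal to $1$ at $\ell=0$. Hence $w/(\ell\sigma)$ and $r/(\ell\sigma)$ are smooth in these variables, also at $\sigma=0$. At $\ell=0$ their values are $(1,1)$ and $p+q-p_0-q_0$. For small $\ell$, it follows that $k$ is a smooth function of the same variables, and that
\begin{equation}\label{kend}
|k-k^0|\leq C\big(\ell+|p-p_0|+|q-q_0|\big).
\end{equation}
The system \eqref{ODE} takes the form
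\[
\frac{d}{du}(\sigma Y)=\sigma F,\qquad \frac d{du}(p,q)=\ell G,
\]
where $F$ and $G$ are smooth in $(\ell,\sigma,Y,p,q)$.

Write $F[u]$ and $G[u]$ for the values of $F$ and $G$ along the unknown functions. In $\int_0^u\sigma(u')F[u']\,du'$ we substitute $1/u'=1/u+v$. This turns the equations and their end conditions into
\begin{equation}\label{integral}
\begin{gathered}
Y(u)=u^2\mathcal I(u),\qquad \mathcal I(u)=\int_0^\infty e^{-v}F\Big[\frac u{1+uv}\Big]dv,\\
(p,q)(u)=(p_0,q_0)+\ell\int_0^uG[u']\,du' .
\end{gathered}
\end{equation}
For some $u_0\in(0,\frac14)$ independent of $\ell$, the right sides define a contraction on the continuous functions on $[0,u_0]$ that satisfy \eqref{pqbox} and $|Y|\leq1$. So \eqref{integral} has a solution, and it depends continuously on the end values of $p$ and $q$.

This solution is smooth up to $u=0$. Indeed, suppose that $(Y,p,q)$ is $C^j$ on $[0,u_0]$. The $u$-derivatives of $u/(1+uv)$ grow at most polynomially in $v$, so $\mathcal I$ is $C^j$. For $u>0$ we have
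\[
\frac{dY}{du}=2u\,\mathcal I+F-\mathcal I .
\]
Hence $(Y,p,q)$ is $C^{j+1}$ on $[0,u_0]$.

Consequently $p,q,k$ are smooth up to the endpoint. Each of $\xi,\eta,P,Q$ is the product of $\sigma$ and a smooth function, so it vanishes there to infinite order. The same argument applies at $s=1$, with $u=1-s$, with the signs of $F$ and $G$ reversed, and with the end values \eqref{ends}. In both cases \eqref{kend} gives $k-k^0=O(\sqrt\ell)$.

\smallskip
\noindent\emph{Step 3. Crossing the zeros of $\sigma$.} We claim that, for small $\ell$, the two solutions extend to $[-1,\frac14]$ and $[\frac14,1]$ with $w\neq0$ for $|s|<1$, and that
\begin{equation}\label{claim}
|k-k^0|+|\tau-\tau^0|+|Z-Z^0|+|\Delta-\Delta^0|\leq C\sqrt\ell .
\end{equation}
We treat the left solution. For the right solution one replaces the interval $J$ below by $-J$.

Consider an interval $[-1,s_1]$, with $s_1\leq\frac14$, on which the solution exists, \eqref{pqbox} holds, and the left side of \eqref{claim} is at most $1$. There $(p,q)$ differs from its end value by $O(\ell)$, and hence from $(p_0,q_0)$ by $O(\sqrt\ell)$. Moreover, each of $P,Q,U,V$ equals $\ell\sigma+O(\ell^2)$. Thus
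\begin{equation}\label{approx}
\begin{gathered}
\dot\tau=\sigma+O(\ell),\qquad \dot Z=(q+k_1)\sigma+O(\ell),\\
\dot\Delta=2Z+\tau(k_1+p-k_2-q)+O(\ell).
\end{gathered}
\end{equation}
Up to an error $O(\ell^3)$, the function $r$ equals
\[
(k_1^0+k_2^0+p+q)S+(k_1^0-k_2^0+p-q)D+2k_1^0\xi+2k_2^0\eta .
\]
Substituting \eqref{scaling}, we obtain
\begin{align}
r&=2\ell^2\Big(\lambda\big((q_0-p_0)\tau-Z\big)-\mu^2\tau\Big)+O\big(\ell^{3/2}|\sigma|+\ell^{5/2}\big),\label{rexp}\\
U-V&=-2\ell^2\big((q_0-p_0)\tau-Z\big)+O(\ell^{5/2}).\label{UV}
\end{align}

At points where $|\sigma|\geq\sqrt\ell$, we have $|w|\geq c\ell|\sigma|$. There \eqref{feedback} and \eqref{rexp} give
\begin{equation}\label{kaway}
|k-k^0|\leq C\Big(\frac\ell{|\sigma|}+\sqrt\ell\Big).
\end{equation}
At the remaining points we use $|k-k^0|\leq1$. In both cases $|\sigma|\,|k-k^0|\leq C\sqrt\ell$. Comparing \eqref{approx} with \eqref{limit}, we conclude that
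\begin{equation}\label{tauZ}
\tau-\tau^0=O(\sqrt\ell),\qquad Z-Z^0=O(\sqrt\ell).
\end{equation}

Now let $J=[-\frac58,-\frac38]$. On $J$ we have $\lambda=\mu$ and $|\tau_0|\geq c$. By \eqref{outer} and \eqref{tauZ},
\[
(q_0-p_0)\tau-Z=\mu\tau_0+O(\sqrt\ell).
\]
So the leading term of \eqref{rexp} cancels on $J$, while that of \eqref{UV} does not. This is the reason for the choice of $\mu$. Using also $U+V=2\ell\sigma+O(\ell^2)$, we find on $J$ that
\[
|r|\leq C\sqrt\ell\,\big(\ell|\sigma|+\ell^2\big),\qquad |w|\geq c\big(\ell|\sigma|+\ell^2\big).
\]
Hence $k-k^0=O(\sqrt\ell)$ on $J$.

On $[-1+u_0,\frac14]\setminus J$ we have $|\sigma|\geq c$, and the same bound follows from \eqref{kaway}. On $[-1,-1+u_0]$ it was proved in Step 2. The last equation in \eqref{approx} now gives $\Delta-\Delta^0=O(\sqrt\ell)$.

We have proved \eqref{claim} on $[-1,s_1]$, together with the bound $|w|\geq c\ell^2$ for $s\geq-1+u_0$. For small $\ell$, these estimates strictly improve the assumed bounds, and they keep the solution away from the singular set $w=0$ of \eqref{ODE}. By continuity, the solution extends to $s=\frac14$ and satisfies \eqref{claim}.

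\smallskip
\noindent\emph{Step 4. Matching.} Denote by subscripts $L$ and $R$ the values of the two solutions at $s=\frac14$. Define a continuous map $\Phi_\ell:\mathcal B\to\R^5$ by
\[
\Phi_\ell(\theta)=\Big(\tau_L-\tau_R,\ Z_L-Z_R,\ \Delta_L-\Delta_R,\ \frac{p_R-p_L}{\sqrt\ell},\ \frac{q_R-q_L}{\sqrt\ell}\Big).
\]
By Step 3, as $\ell\to0$ the maps $\Phi_\ell$ converge uniformly to the smooth map
\[
\Phi_0(\theta)=\big(\tau^0_L-\tau^0_R,\ Z^0_L-Z^0_R,\ \Delta^0_L-\Delta^0_R,\ \theta_4,\ \theta_5\big).
\]
Its first three components depend only on $\theta_1,\theta_2,\theta_3$. From \eqref{limit} and \eqref{outer} we read off
\[
\tau^0_L-\tau^0_R=\theta_1,\qquad Z^0_L-Z^0_R=\nu\theta_1-\theta_3\int\chi\sigma\,ds .
\]
If $\theta_1=\theta_3=0$, then the left solution of \eqref{limit} has $\tau^0=\tau_0+\theta_2\chi$ and $Z^0=\nu\tau^0$. In this case
\[
\Delta^0_L-\Delta^0_R=2(\nu-\mu)\theta_2 .
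\]
Therefore $\Phi_0(0)=0$. With the variables ordered as $\theta_1,\theta_3,\theta_2,\theta_4,\theta_5$, the matrix $d\Phi_0(0)$ is triangular, with diagonal entries
\[
1,\qquad -\int\chi\dot\tau_0\,ds,\qquad 2(\nu-\mu),\qquad 1,\qquad 1 .
\]
The second entry is positive. The third is negative, because $\nu-\mu=q_0-p_0-2\mu\leq(\sqrt2-2)\mu$.

After shrinking $\mathcal B$, we may assume that $\Phi_0$ is a diffeomorphism onto its image. By Brouwer degree, $\Phi_\ell$ has a zero $\theta^\ell\in\mathcal B$ for every small $\ell$. Since $0$ is the only zero of $\Phi_0$ in $\mathcal B$, we have $\theta^\ell\to0$.

For $\theta=\theta^\ell$, the two solutions agree at $s=\frac14$. Near this point \eqref{ODE} is a smooth system, so they form one smooth solution on $[-1,1]$. Property (1) was shown in Step 2. Property (2) holds because $\tau(\pm\frac12)\to\tau_0(\pm\frac12)$, and these limits have opposite signs. Property (3) follows from \eqref{scaling}, \eqref{claim} and $\theta^\ell\to0$.
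\end{proof}

\begin{remark}
By \eqref{Kformula}, the three principal sectional curvatures in the shell are close to
\[
|p_0|(\mu-|p_0|),\qquad q_0(\mu-q_0),\qquad |p_0|q_0 .
\]
The ratio of the smallest to the largest is maximal when $|p_0|=q_0$, and it then equals $\sqrt2-1$.
\end{remark}

\section{Non-uniqueness on the three-sphere}

In this section we insert shells into a nearly round metric, and prove Theorem \ref{main} and its corollaries.

\medskip
\noindent\emph{Proof of Theorem \ref{main}.} Fix a small $\eps>0$. The constants implied by $O(\eps)$ below are absolute.

\smallskip
\noindent\emph{Step 1. The background.} Choose a smooth even function $f:\R\to[\sqrt2-1,1]$ which equals $\sqrt2-1$ for $|t|\leq\eps/2$ and equals $1$ for $|t|\geq\eps$. Solve
\[
\bar p'=f\bar p\bar q-\bar p^2,\qquad \bar q'=f\bar p\bar q-\bar q^2,\qquad (\bar p,\bar q)(0)=(-1,1).
\]
This is a trivial solution of \eqref{S1}--\eqref{S3}, with $\bar k=(-f\bar q,-f\bar p)$. It satisfies $\bar p(-t)=-\bar q(t)$, and $(\bar p,\bar q)=(-1,1)+O(\eps)$ on $[-\eps,\eps]$.

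We have $(\bar p\bar q)'=(f-1)\bar p\bar q(\bar p+\bar q)$. So for $|t|\geq\eps$, the function $-\bar p\bar q$ is a constant $\kappa=1+O(\eps)$. On this region $\bar p'=-\kappa-\bar p^2$ and $\bar q'=-\kappa-\bar q^2$. Hence the solution is defined on an interval $(-L,L)$, and for $\eps\leq t<L$ it is given by
\begin{equation}\label{cap}
\bar p=-\sqrt\kappa\cot\big(\sqrt\kappa(L-t)\big),\qquad
\bar q=\sqrt\kappa\tan\big(\sqrt\kappa(L-t)\big).
\end{equation}
The formulas on $(-L,-\eps]$ follow by symmetry.

\smallskip
\noindent\emph{Step 2. Insertion of shells.} Choose points $t_1,\dots,t_{m+1}$ with disjoint open neighborhoods $I_j\subset(-\eps/2,\eps/2)$. Apply Proposition \ref{shell} with $(p_0,q_0)=(\bar p,\bar q)(t_j)$, and translate the resulting solution to $[t_j-\ell,t_j+\ell]\subset I_j$. On $I_j$, both $k^*$ and $\bar k$ equal $(1-\sqrt2,\sqrt2-1)+O(\eps)$. By \eqref{S1} and Proposition \ref{shell}(3), the function
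\[
(p-\bar p,\ q-\bar q)\quad\text{on }[t_j-\ell,t_j+\ell]
\]
tends to zero uniformly as $\ell\to0$, and its derivative is $O(\eps)$ for small $\ell$.

For small $\ell$, this function has a smooth extension with compact support in $I_j$ and with $C^1$-norm $O(\eps)$. To see this, extend its derivative smoothly by a function of size $O(\eps)$ supported in $[t_j-2\ell,t_j+2\ell]$, and integrate. The result tends to zero uniformly as $\ell\to0$. Then multiply by a fixed cutoff function which is supported in $I_j$ and equals $1$ near $t_j$.

This defines smooth functions $p<0<q$ on $(-L,L)$, equal to $\bar p,\bar q$ outside $\bigcup I_j$. Extend $\xi,\eta,P,Q$ by zero outside the shells. They remain smooth by Proposition \ref{shell}(1). Define $k$ on all of $(-L,L)$ by \eqref{S1}. We obtain a smooth solution of \eqref{S1}--\eqref{S3}. For small $\ell$, it satisfies
\begin{equation}\label{bounds}
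pk_1=f+O(\eps),\qquad qk_2=f+O(\eps),\qquad -pq=1+O(\eps),
\end{equation}
and $\xi,\eta,P,Q=O(\eps)$.

For each $e\in\{\pm1\}^{m+1}$, apply \eqref{flip} on those shells for which $e_j=-1$. This gives another smooth solution, with the same $p,q,k$, $\cosh P$ and $\cosh Q$. Let $g_e$ be its metric \eqref{metric}, formed with the same functions $x,y$ for all $e$. By Lemma \ref{same}, the tensor $\Rm(g_e)$ is independent of $e$.

\smallskip
\noindent\emph{Step 3. Closing up.} For $|t|\geq\eps$ all the $g_e$ coincide, and $N=1$. By \eqref{cap}, there are positive constants $A_\pm,B_\pm$ such that
\begin{align*}
a&=A_+\sin\big(\sqrt\kappa(L-t)\big),& b&=B_+\cos\big(\sqrt\kappa(L-t)\big)&&\text{for }t\geq\eps,\\
a&=A_-\cos\big(\sqrt\kappa(L+t)\big),& b&=B_-\sin\big(\sqrt\kappa(L+t)\big)&&\text{for }t\leq-\eps.
\end{align*}
Choose the additive constants in $x$ and $y$ so that $A_+=B_-=1/\sqrt\kappa$. Collapse the $\varphi$-circles at $t=L$ and the $\psi$-circles at $t=-L$. The resulting manifold is $\Sph^3$ with its standard $\T$-action. Each $g_e$ extends to it smoothly, with constant curvature $\kappa$ on $\{|t|\geq\eps\}$.

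By \eqref{Kformula} and \eqref{bounds}, all sectional curvatures of $g_e$ lie in an interval $[\sqrt2-1-O(\eps),\,1+O(\eps)]$. For small $\eps$, a common rescaling of the $g_e$ moves them into $[\delta,1]$. It also preserves the equality of the curvature tensors.

\smallskip
\noindent\emph{Step 4. Isometry classes.} The torus $\T$ is a maximal torus in the compact isometry group of $g_e$. Indeed, a larger torus acting effectively on $\Sph^3$ would act transitively, which is impossible. Maximal tori are conjugate. So if $g_e$ and $g_{e'}$ are isometric, then there is an isometry $F$ between them that normalizes $\T$. It permutes the orbits of $\T$, and it either preserves or exchanges the two singular orbits.

Suppose that $F$ preserves each singular orbit. Then it normalizes each of the two isotropy circles, so
\[
F_*\p_\varphi=\pm\p_\varphi,\qquad F_*\p_\psi=\pm\p_\psi .
\]
Moreover, $t\circ F=h(t)$ for an increasing diffeomorphism $h$ of $(-L,L)$. Since $F$ preserves the line field normal to the orbits, we have $F_*\p_t=h'\p_t$. Now $F$ preserves the common curvature tensor. Writing $\rho=R_{t\varphi\varphi t}>0$, we obtain
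\[
\sqrt{\rho(h(t))}\,h'(t)=\sqrt{\rho(t)}.
\]
The function $\sqrt\rho$ is bounded, so integration from $-L$ gives $h(t)=t$. Thus $\p_\psi$ has the same length for $g_e$ and $g_{e'}$ at every $t$. By \eqref{metric}, this means $e_j\eta=e_j'\eta$ on the $j$-th shell. Since $\eta\not\equiv0$ there, we conclude that $e=e'$.

Suppose next that $F_1:g_e\to g_{e'}$ and $F_2:g_e\to g_{e''}$ both normalize $\T$ and exchange the singular orbits. Then $F_2F_1^{-1}$ preserves each of them, and so $e'=e''$.

It follows that each isometry class contains at most two of the $2^{m+1}$ metrics $g_e$. There are therefore at least $2^m\geq m$ classes. \qed

\medskip
\noindent\emph{Proof of Corollary \ref{nocomparison}.} Take $g=g_e$ and $h=g_{e'}$ with $e\neq e'$. On a shell where $e_j\neq e_j'$, the ratio of the squared lengths of $\p_\psi$ is $e^{\pm4\eta}$. By Proposition \ref{shell}(2), this ratio takes values on both sides of $1$. \qed

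\medskip
\noindent\emph{Proof of Corollary \ref{lens}.} A lens space is the quotient of $\Sph^3$ by a finite subgroup of $\T$ acting freely. The metrics of Theorem \ref{main} descend to it, and an isometry between two of the quotients would lift to $\Sph^3$. \qed

\section{Rigidity of rotationally symmetric metrics}

In this section we prove Theorem \ref{rot}.

\medskip
\noindent\emph{Proof of Theorem \ref{rot}.} Let $t\in[0,\pi]$ be the polar angle, and write
\[
g=N(t)^2dt^2+a(t)^2g_{\Sph^{n-1}} .
\]
Since the radial curvatures are positive, $a'/N$ decreases strictly from $1$ to $-1$. So $a'/N=\cos\phi$, where $\phi$ increases from $0$ to $\pi$ and $\phi'>0$. For vectors $X,Y$ that are orthonormal in $\Sph^{n-1}$, we have
\[
\Rm(g)(\p_t,X,X,\p_t)=aN\phi'\sin\phi,\qquad \Rm(g)(X,Y,Y,X)=a^2\sin^2\phi .
\]
Hence $\Rm(g)$ determines the two functions
\[
r=\sqrt{a\sin\phi},\qquad v=\sqrt{N\phi'} .
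\]
Define $\gamma$ by $e^{2\gamma}=a\phi'/(N\sin\phi)$. Then
\begin{equation}\label{rotid}
\frac{\phi'}{\sin\phi}=e^\gamma\,\frac vr,\qquad \frac Na=e^{-\gamma}\,\frac vr,\qquad \frac{r'}v=\cos\phi\cosh\gamma .
\end{equation}
The first two identities are immediate. The third follows from them and from
\[
\frac{2r'}r=\Big(\frac Na+\frac{\phi'}{\sin\phi}\Big)\cos\phi .
\]

Let $\tilde\phi,\tilde\gamma$ be the corresponding functions for $\tilde g$. Since $r$ and $v$ are the same for both metrics,
\begin{equation}\label{rotkey}
\cos\phi\cosh\gamma=\cos\tilde\phi\cosh\tilde\gamma .
\end{equation}
Consider the function
\[
W=\log\frac{\tan(\phi/2)}{\tan(\tilde\phi/2)}\qquad\text{on }(0,\pi).
\]
By \eqref{rotid}, it satisfies $W'=(e^\gamma-e^{\tilde\gamma})v/r$.

We first show that $W$ tends to zero at the poles. Let $s$ be the $g$-distance from the pole $t=0$, and let $K>0$ be the sectional curvature there. Smoothness of $g$ gives
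\[
a=s-\tfrac16Ks^3+O(s^5),\qquad \phi=\sqrt K\,s+O(s^3),\qquad \gamma=O(s^2).
\]
Thus $\cos\phi\cosh\gamma=1-\phi^2/2+O(t^4)$, and the same expansion holds for $\tilde g$. Both $\phi$ and $\tilde\phi$ are comparable to $t$. So \eqref{rotkey} gives $\phi/\tilde\phi\to1$, and $W\to0$. The other pole is treated in the same way, with $\pi-\phi$ in place of $\phi$.

If $W\not\equiv0$, then $W$ has a nonzero extremum in $(0,\pi)$. At that point $\gamma=\tilde\gamma$, so \eqref{rotkey} gives $\phi=\tilde\phi$. This means that $W=0$ there, a contradiction.

Hence $\phi\equiv\tilde\phi$. Since $a=r^2/\sin\phi$ and $N=v^2/\phi'$, we conclude that $g=\tilde g$. \qed

\end{document}
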